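\documentclass[amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\enq}{\end{equation}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title{Shrinking areas and the retarded potentials: the radiation arrow of time beyond the Friedmann universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a geometric criterion under which the retarded solution of the exact Maxwell equations is the only one whose energy density stays bounded in the past. The criterion requires neither symmetry nor a constant Hubble parameter. For diagonal Bianchi class A universes obeying standard energy conditions we prove that this selection takes place if and only if all three comoving areas shrink to zero at the big bang. In vacuum the only exceptions are the flat Kasner and Taub--NUT solutions. The selection also takes place in every vacuum $T^3$ Gowdy universe whose asymptotic velocity differs from one almost everywhere. The resulting arrow does not reverse when the universe begins to contract.
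\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Few facts are as familiar, or as long debated, as the fact that light leaves a lamp after the lamp is switched on. Maxwell's equations would equally allow it to arrive beforehand. Gold \cite{Gold} suggested that the choice is made by the expansion of the universe. Hogarth \cite{Hogarth} and Hoyle and Narlikar \cite{HN} pursued a similar idea within the absorber theory, while Zeldovich and Novikov \cite{ZN} rejected the cosmological arrow altogether. Recently Yurova, Yurov and Yurov \cite{YYY} returned to the question. For a nonrelativistic particle in a Friedmann universe with a constant Hubble parameter $H$, they obtained a Green's function that is retarded for $H>0$ and advanced for $H<0$. They argued that light should inherit this property, and left open what happens when $H$ changes sign.

In this article we treat light itself, exactly, and we let the universe be anisotropic and inhomogeneous. Theorem 1 gives a criterion, applicable to any globally hyperbolic space-time, under which every bounded electromagnetic field is purely retarded. Theorem 2 uses Einstein's equations to obtain a necessary and sufficient condition for diagonal Bianchi class A models, including the chaotic Mixmaster. Theorem 3 treats the inhomogeneous Gowdy models, with no smallness assumption and with spikes allowed.

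Several predecessors should be named at once. The absence of incoming radiation is usually postulated; see \cite{HS} for a review. Hartle \cite{Hartle} explains it for practical purposes by the redshift of primordial radiation, and the idea of obtaining an arrow from regularity at the big bang goes back to Penrose \cite{Penrose}. On the mathematical side, Burtscher, Grant and LeFloch \cite{BGL} bounded the growth of Maxwell energy by an eigenvalue of the deformation tensor, maximized over each slice. We use their algebraic observation, but maximize over timelike curves, which allows different regions to expand differently. Blow-up of scalar waves at Friedmann and Kasner singularities was studied in \cite{AFF}. The closest result we know for light is due to Franco Grisales \cite{FG}: on a non-flat Kasner background, the energy density of a {\em generic} Maxwell field blows up along almost every timelike geodesic. To single out one solution we need a statement about {\em every} nonzero free field, and we need it on far less explicit backgrounds.

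The idea is simple. Two solutions with the same current differ by a free field. The fluxes of a free field thread comoving surfaces, so if those surfaces shrink towards the past, the field should grow without bound. The difficulty is that a wave can turn its polarization so as to avoid the directions that are shrinking. We shall exhibit a wave that succeeds in this, and then show that Einstein's equations prevent it in the Bianchi models.

Sec.~\ref{sec:fourier} identifies the condition behind the result of \cite{YYY}. Sec.~\ref{sec:poynting} derives the general criterion, and Sec.~\ref{sec:examples} tests its sharpness. Secs.~\ref{sec:bianchi} and \ref{sec:gowdy} are devoted to the Bianchi and Gowdy universes. The recollapse and the limitations of our results are discussed in Sec.~\ref{sec:discussion}.

We set $c=8\pi G=1$ and make three assumptions throughout.
\begin{enumerate}
\item The space-time is smooth and globally hyperbolic, with metric
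\beq\label{metric}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad t_-<t<t_+,
\enq
and the slices $\Sigma_t$ are oriented Cauchy surfaces. The metric is regarded as given, although it may be the one that the field itself helps to produce.
\item Fields and currents are smooth, and charge is conserved. No symmetry is imposed on them.
\item Energy densities are measured by the observers at fixed $x^i$.
\end{enumerate}

\section{The Fine Print of a Fourier Integral}\label{sec:fourier}

The calculation in \cite{YYY} starts from the Dirac equation in the form
\beq\label{dirac}
i\hbar\left(\partial_t+\tfrac32H\right)\Psi=\hat{\mathcal H}_0\Psi ,
\enq
with self-adjoint $\hat{\mathcal H}_0$, and arrives at a Schr\"odinger equation with a complex mass. We shall not use that equation. The substitution $\Psi=e^{-3Ht/2}\Psi_0$ removes $H$ from (\ref{dirac}), so the nonrelativistic limit has a real mass. The imaginary part appears if, for the small spinor $\chi$, one discards $\partial_t\chi$ but keeps $\frac32H\chi$.

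The conclusion of \cite{YYY} nevertheless survives. Equation (\ref{dirac}) has both Green's functions for either sign of $H$. Its free solutions, however, obey $\|\Psi(t)\|=e^{-3Ht/2}\|\Psi(0)\|$. For $H>0$ the advanced Green's function therefore grows exponentially towards the past, and a Fourier integral over real frequencies cannot represent it. The Fourier method thus imposes a boundary condition: {\em the solution must not blow up}. This condition prefers neither direction of time, and it makes sense when no Fourier transform is available. It is the condition that we shall impose on the electromagnetic field.

\section{The Retarded Solution and a Ride on the Poynting Vector}\label{sec:poynting}

Let $K=\partial_th/(2N)$. Its eigenvalues are the directional Hubble parameters, and their sum is the expansion $\theta$. We introduce
\beq
\A=\theta h-K .
\enq
For a unit vector $\mathbf n$, the number $\A(\mathbf n,\mathbf n)$ is the expansion rate of the comoving area element normal to $\mathbf n$. The least eigenvalue $\kappa$ of $\A$ is the sum of the two smallest Hubble parameters.

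The Maxwell evolution equations for $F=(\bE,\bB)$ are
\beq\label{maxwell}
\partial_t(\sqrt h\,E^i)=\varepsilon^{ijk}\partial_j(NB_k)-N\sqrt h\,j^i,\qquad
\partial_t(\sqrt h\,B^i)=-\varepsilon^{ijk}\partial_j(NE_k).
\enq
This is a symmetric hyperbolic system, and it propagates the two Gauss constraints. Put $\rho=(\bE^2+\bB^2)/2$ and $\bS=\bE\times\bB$, so that $|\bS|\le\rho$. For $j=0$, differentiating $\sqrt h\,\rho$ and using (\ref{maxwell}) alone gives Poynting's theorem:
\beq\label{poynting}
\partial_t(\sqrt h\,\rho)+\partial_i(\sqrt h\,NS^i)
=\sqrt h\,\Big\{N\theta\rho-N\big[\A(\bE,\bE)+\A(\bB,\bB)\big]-S^i\partial_iN\Big\}.
\enq

Choose any smooth spatial covector field $b$ and define, at each point,
\beq\label{kappab}
\kappa_b=\min_{(\bE,\bB)\ne0}\frac{\A(\bE,\bE)+\A(\bB,\bB)+b\cdot(\bE\times\bB)}{\bE^2+\bB^2}.
\enq
For $b=0$ this is just $\kappa$; a nonzero $b$ will be needed only in Sec.~\ref{sec:gowdy}. The right side of (\ref{poynting}) is at most
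$$
\sqrt h\,\big\{N(\theta-2\kappa_b)\rho+NS^i(b_i-\partial_i\ln N)\big\}.
$$
Accordingly, we assign to a future-directed timelike curve $\gamma$ the {\em gain}
\beq\label{gain}
\Gamma[\gamma]=\int_\gamma N(\theta-2\kappa_b)\,dt+(b_i-\partial_i\ln N)\,dx^i .
\enq

Fix a time $t_0$ and a relatively compact open region $U\subset\Sigma_{t_0}$. For $s<t_0$ let $U_s$ be the part of $\Sigma_s$ in the chronological past of $U$. For a point of $U_s$, let $\phi$ be the supremum of $\Gamma$ over the timelike curves from that point to $U$. By global hyperbolicity these curves lie in a compact set, so $\phi$ is bounded on $U_s$. It is also lower semicontinuous, since the initial point of a timelike curve can be moved slightly with little change in $\Gamma$. We may thus define a weighted volume of the past,
\beq\label{W}
\W_U(s)=\int_{U_s}e^{\phi}\,dV,\qquad dV=\sqrt h\,d^3x .
\enq

We now follow the energy along its flow lines. To avoid the zeros of $\rho$, set
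$$
\rho_\epsilon=\rho+\epsilon e^{-Ct},\qquad m=\sqrt h\,\rho_\epsilon,\qquad X^i=NS^i/\rho_\epsilon ,
$$
where $\epsilon>0$ and $C\ge2N\kappa_b$ on the compact set just mentioned. There we have
$$
\partial_t(\sqrt h\,e^{-Ct})=\sqrt h\,(N\theta-C)e^{-Ct}\le\sqrt h\,N(\theta-2\kappa_b)e^{-Ct},
$$
and therefore
\beq\label{transport}
\partial_tm+\partial_i(mX^i)\le m\big[N(\theta-2\kappa_b)+X^i(b_i-\partial_i\ln N)\big].
\enq
The field $X$ is smooth and $|X|<N$, so the curves $\dot x^i=X^i$ are timelike. Followed backwards, they map $U$ diffeomorphically onto a subset of $U_s$. Let $\mathcal J$ be the Jacobian of the flow from time $s$. By (\ref{transport}), the derivative of $\ln(m\mathcal J)$ along a flow line is at most the integrand of (\ref{gain}). Hence $m\mathcal J$ grows by at most the factor $e^\phi$ between $s$ and $t_0$. Integrating over the flow lines and letting $\epsilon\to0$, we find that every solution of (\ref{maxwell}) with $j=0$ satisfies
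\beq\label{main}
\int_U\rho\,dV\le\int_{U_s}e^{\phi}\rho\,dV\le\W_U(s)\,\sup_{U_s}\rho .
\enq
If we take $b=d\ln N$ and replace the integrand of (\ref{gain}) by its maximum over each slice, we recover the type of estimate proved in \cite{BGL}.

Now switch on the current. Let $F^{(s)}$ solve (\ref{maxwell}) with zero data on $\Sigma_s$. By Duhamel's principle this is the {\em retarded integral}: the superposition of the waves emitted by the current after the time $s$. For any solution $F$, the difference $F-F^{(s)}$ solves (\ref{maxwell}) with $j=0$ and equals $F$ on $\Sigma_s$. Thus (\ref{main}) yields
\beq\label{sommerfeld}
\int_U\rho\big[F-F^{(s)}\big]\,dV\le\W_U(s)\,\sup_{U_s}\rho[F].
\enq
Call $F$ {\em regular} if $\rho[F]$ is bounded on the past of each such $U$, and suppose that
\beq\label{criterion}
\liminf_{s\to t_-}\W_U(s)=0\qquad\text{for every relatively compact open }U\subset\Sigma_{t_0}.
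\enq
For a regular $F$ the right side of (\ref{sommerfeld}) then tends to zero along a sequence $s_n\to t_-$. Two regular solutions with the same current therefore agree on $\Sigma_{t_0}$, and so everywhere.

If charge and current vanish at early times, then for all early $s$ the field $F^{(s)}$ is one and the same solution $F_{\rm ret}$. It satisfies the constraints and vanishes at early times, so it is regular. For any other solution the left side of (\ref{sommerfeld}) is, for some $U$, a positive number independent of early $s$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\em Suppose that (\ref{criterion}) holds for some $t_0$ and $b$.

(i) For any current there is at most one regular solution of Maxwell's equations. If it exists, it is purely retarded: on each $U$ it is the limit in energy of the retarded integrals $F^{(s_n)}$ along a sequence $s_n\to t_-$.

(ii) If charge and current vanish at early times, the regular solution exists and equals $F_{\rm ret}$. For every other solution there are $U$ and $c>0$ such that $\sup_{U_s}\rho\ge c/\W_U(s)$ at all early times $s$.}
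\medskip

Reversing time gives the corresponding statement for the advanced solution. Note that (i) applies to whatever current actually flows, including one that reacts to the field.

\section{Friedmann, Kasner and the Wave That Dodged the Redshift}\label{sec:examples}

In a Friedmann universe $\theta-2\kappa=-H$. Thus $\W_U(s)$ equals $a^4(s)/a(t_0)$ times the comoving volume of $U_s$. With compact slices or a finite particle horizon, the criterion reads $\liminf a=0$, whatever the behaviour of $H$. It also holds in the flat model $a=e^{Ht}$ with constant $H>0$, the setting of \cite{YYY}. There the comoving radius of $U_s$ is $O(e^{-Hs})$, so that $\W_U(s)=O(e^{Hs})$.

Next let the slices be compact, let $N=1$, and let $\theta$ and $\kappa$ depend on $t$ only. For the average $\bar\rho$ of a free field over a slice, the first inequality in (\ref{main}) becomes
\beq\label{hom}
\bar\rho(s)\ge\bar\rho(t_0)\exp\left(2\int_s^{t_0}\kappa\,dt\right).
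\enq
This special case also follows from \cite{BGL}. Suppose that the integral diverges to $+\infty$ in the past and that $\kappa\ge0$ at late times. For a compactly supported current, $\bar\rho[F_{\rm ret}]$ cannot grow at late times. The time-symmetric demand $\sup_t\bar\rho<\infty$ is then met by the retarded solution and by no other. This is the electromagnetic counterpart of the statement made in \cite{YYY}.

For a Kasner universe on $T^3$ with largest exponent $q<1$, inequality (\ref{hom}) gives
\beq\label{kasner}
\bar\rho(t)\ge c\,t^{-2(1-q)},\qquad c>0,
\enq
for every nonzero free field and $t\le t_0$. The exponent is optimal, since a uniform magnetic field along the fastest axis gives equality. The rate found in \cite{FG} concerns generic fields and moving observers, and neither statement contains the other.

Homogeneity is not essential here. Suppose that the slices are compact and that, uniformly in space as $t\to t_-=0$,
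$$
tN\theta\to1,\qquad t\,|\nabla N|\to0,\qquad tNH_{\max}\le q+o(1),\qquad q<1,
$$
where $H_{\max}$ is the largest eigenvalue of $K$. With $b=0$ we get $\phi\le(2q-1+o(1))\ln(1/s)$, while the volume of $\Sigma_s$ is $s^{1+o(1)}$. Hence $\W_\Sigma(s)\le s^{2(1-q)+o(1)}\to0$. This covers the open sets of Einstein--scalar field solutions without symmetry constructed in \cite{FRS}. In those solutions $\theta=1/t$, $N\to1$, $t|\nabla N|\to0$, and the eigenvalues of $tK$ stay uniformly close to subcritical Kasner exponents.

One might hope that it is always enough for all comoving areas to shrink to zero. It is not, even when they do so monotonically. On $T^3$ take
$$
ds^2=-dt^2+dx^2+a_2^2dy^2+a_3^2dz^2,\qquad
\bE+i\bB=r(t)\big(\mathbf e_2\cos\psi(t)+\mathbf e_3\sin\psi(t)\big)e^{ix},
$$
where $\mathbf e_2,\mathbf e_3$ are unit vectors along $y,z$. With $H_i=\dot a_i/a_i$, the free Maxwell equations reduce to
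\beq\label{dodge}
\dot r/r=-H_2\sin^2\psi-H_3\cos^2\psi,\qquad \dot\psi=1+(H_3-H_2)\sin\psi\cos\psi .
\enq
We prescribe $H_2$ and $H_3$ as functions of $\psi$. Let $H_2$ be a sum of smooth nonnegative bumps, one for each $n\ge1$. The $n$th bump is supported in $|\psi+n\pi|\le2^{-n}$ and takes its maximum $2^{n-1}$ on the middle half of that interval. Let $H_3$ consist of the same bumps centred at $-(n+\frac12)\pi$.

Then $\frac12\le\dot\psi\le\frac32$, so (\ref{dodge}) defines $\psi(t)$, and with it the metric, for all $t$. Each bump adds at least $1/3$ to $\int H_2dt$ or to $\int H_3dt$, but at most $2\cdot4^{-n}$ to $\int|\dot r/r|\,dt$. As $t\to-\infty$, both $a_2$ and $a_3$ decrease to zero, and so do all three areas. Yet $\rho=r^2/2$ remains bounded. Expansion alone therefore does not select the retarded solution, and we must ask what Einstein's equations add.

\section{The Mixmaster Universe and the Exceptional Pancakes}\label{sec:bianchi}

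Consider a diagonal Bianchi class A metric on a compact quotient of the group:
\beq\label{bianchi}
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)(\xi^i)^2,\qquad d\xi^1=-\epsilon_1\,\xi^2\wedge\xi^3\ \text{ and cyclically},\qquad\epsilon_i\in\{0,\pm1\}.
\enq
This includes types I, II, VI$_0$, VII$_0$, VIII and IX. Write $H_i=\dot a_i/a_i$ and $V=a_1a_2a_3$, and let $A_i=V/a_i$ be the three areas. Let $\mu$ and $p_i$ be the total density and principal pressures. No equation of state is needed. We assume only that on $0<t\le t_0$
\beq\label{hyp}
|p_i|\le\mu,\qquad \tfrac12\Big(\mu+\sum_ip_i\Big)\ge-\Lambda,\qquad \theta\ge\theta_0>0,\qquad \lim_{t\to0}V=0,
\enq
for some constants $\Lambda\ge0$ and $\theta_0$. These are the dominant energy condition, the strong energy condition up to a cosmological constant, and the presence of a big bang.

Let a prime denote $V\,d/dt$, and put
$$
x_i=\epsilon_ia_i^2,\qquad \Pi_i=A_i'/A_i,\qquad \Theta=V\theta=\tfrac12\sum_i\Pi_i,\qquad
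\C=\sum_ix_i^2-2\sum_{i<j}x_ix_j .
$$
The spatial Ricci tensor has the orthonormal components $[x_1^2-(x_2-x_3)^2]/(2V^2)$ and their cyclic permutations. Einstein's equations therefore give
\begin{align}
\sum_{i<j}H_iH_j&=\mu+\frac{\C}{4V^2},\label{constraint}\\
\Pi_1'&=x_1(x_1-x_2-x_3)+V^2(\mu-p_1)\quad\text{and cyclically},\label{evolution}\\
\dot\theta&=-\sum_iH_i^2-\tfrac12\Big(\mu+\sum_ip_i\Big).\label{raych}
\end{align}
We use the time $\tau=\ln V$, which runs to $-\infty$, and the normalized quantities
$$
q_i=\frac{H_i}{\theta},\qquad \eta=\frac{\kappa}{\theta}=1-\max_iq_i,\qquad
\sigma=\frac12\Big(1-\sum_iq_i^2\Big),\qquad D=\frac{V^{4/3}}{\Theta^2}.
$$
Thus $\kappa\,dt=\eta\,d\tau$ and $d\ln A_i/d\tau=1-q_i=\Pi_i/\Theta\ge\eta$.

\medskip\noindent{\bf Step 1: the areas cannot contract by much.}
Outside type IX we can label the axes so that $x_1(x_2+x_3)\le0$. Then $\C=x_1^2+(x_2-x_3)^2-2x_1(x_2+x_3)\ge0$. In type IX we may take $0<x_1\le x_2\le x_3$, and then $\C=(x_3-x_2-x_1)^2-4x_1x_2\ge-4V^{4/3}$. So $\C/\Theta^2\ge-4D$ in all cases. Using $1-q\ge(1-q^2)/2$ and (\ref{constraint}), we obtain
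\beq\label{chain}
\eta\ge\sigma=\frac{\mu}{\theta^2}+\frac{\C}{4\Theta^2}\ge-D .
\enq
In vacuum type IX, $D$ is essentially the monotone function of Wainwright and Hsu \cite{WH}. To allow for $\Lambda$, set $\tilde D=D\exp(2\Lambda\int_0^tdt/\theta)\ge D$. By (\ref{raych}),
$$
\frac{d\ln\tilde D}{d\tau}\ge2\sum_iq_i^2-\frac23\ge0 .
$$
If $\eta\le1/3$, then one $q_i$ is at least $2/3$, which forces $\sum q_i^2\ge1/2$. Hence
\beq\label{third}
\frac{d\ln\tilde D}{d\tau}\ge\frac13\qquad\text{whenever }\eta\le\frac13 .
\enq
Together with (\ref{chain}), this gives
$$
\int_{\eta<0}|\eta|\,d\tau\le\int_{\eta<0}\tilde D\,d\tau\le3\tilde D(t_0)<\infty .
$$
Consequently $\int_0^{t_0}\kappa\,dt$ exists in $(-\infty,+\infty]$. Likewise, each $A_i$ is bounded and has a limit, zero or positive, as $t\to0$.

\medskip\noindent{\bf Step 2: a finite integral forces a pancake.}
Suppose that $\int_0^{t_0}\kappa\,dt$ is finite. By Step 1, $\eta$ is absolutely integrable in $\tau$, so the set where $\eta>1/3$ has finite measure. Then (\ref{third}) gives $D=O(e^{\tau/3})$. From (\ref{chain}) and $\sigma\le1/3$ it follows that $\sigma$, $\mu/\theta^2$ and $\C/\Theta^2$ are all bounded and integrable. Summing (\ref{evolution}), we find that
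$$
\frac{d\ln\Theta}{d\tau}=\frac{\C}{2\Theta^2}+\frac{3\mu-\sum p_i}{2\theta^2}
$$
is bounded and integrable as well. Thus $\Theta$ has a finite positive limit, and $\C$ is bounded.

Since $|x_1x_2|\le A_3^2$ and cyclically, we have $\sum x_i^2\le\C+2\sum A_i^2$. So the $x_i$ are bounded. The $q_i$ are bounded because $\sum q_i^2\le1+2D$. By (\ref{evolution}) their derivatives
$$
\frac{dq_i}{d\tau}=-\frac{\Pi_i'}{\Theta^2}+(1-q_i)\frac{d\ln\Theta}{d\tau}
$$
are bounded too. Thus $\eta$ is Lipschitz and integrable, and it must tend to zero.

This means that the largest $q_i$ tends to $1$. Since $\sum q_i^2\le1+2D$ and $D\to0$, the other two tend to $0$. By continuity the largest one has the same index at all early times, say $i=1$. Then $\eta=d\ln A_1/d\tau$ at early times, so $A_1$ has a positive limit, while $A_2,A_3\to0$. In particular, the alternation of axes used in Sec.~\ref{sec:examples} cannot occur.

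\medskip\noindent{\bf Step 3: a pancake admits a regular free field.}
Take homogeneous fields of strengths $E,B$ along the first axis. They are divergence-free, and (\ref{maxwell}) reduces to
$$
(A_1E)'=-x_1A_1B,\qquad (A_1B)'=x_1A_1E .
$$
Hence $\rho={\rm const}/A_1^2$. If $A_1$ has a positive limit, this is a nonzero regular free field, which can be added to any solution.

\medskip\noindent{\bf Step 4: the pancakes in vacuum.}
Let $\mu=p_i=0$, and suppose that $A_1$ has a positive limit. Then $\int\kappa\,dt$ is finite and Step 2 applies. We finish with a version of Ringstr\"om's rigidity argument for the Taub points \cite{R1}.

We have $x_1=\epsilon_1V^2/A_1^2=O(e^{2\tau})$. Since $\Pi_1\to0$, equation (\ref{evolution}) gives $\Pi_1=O(e^{2\tau})$. Put $y=V(H_2-H_3)=\Pi_3-\Pi_2$ and $Z=y^2+(x_2-x_3)^2$. By Step 2, $y\to0$ and $\C=4\Theta^2\sigma\to0$, so $Z\to0$. On the other hand,
$$
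y'=(x_3-x_2)(x_2+x_3-x_1),\qquad (x_2-x_3)'=\Pi_1(x_2-x_3)+y(x_2+x_3),
$$
and therefore
$$
Z'=2x_1y(x_2-x_3)+2\Pi_1(x_2-x_3)^2 .
$$
Thus $|dZ/d\tau|\le{\rm const}\cdot e^{2\tau}Z$. By Gronwall's inequality, $Z\to0$ is possible only if $Z\equiv0$.

If $\epsilon_1=0$, then $\Pi_1\equiv0$, the slices are flat, $a_2$ and $a_3$ are constant, and $a_1\propto t$. This is the flat Kasner solution. If $\epsilon_1\ne0$, we obtain the locally rotationally symmetric vacuum solutions of types II, VIII and IX, which form the Taub--NUT family. Conversely, for these solutions (\ref{constraint}) and (\ref{evolution}) show that $(\Pi_1^2+x_1^2)/(a_1^4A_1)$ is constant. This quantity is at least $1/A_1$, so $A_1$ is indeed bounded away from zero.

We can now collect the results.

\medskip\noindent{\bf Theorem 2.} {\em For a universe (\ref{bianchi}) satisfying (\ref{hyp}), the following are equivalent:

(a) all three areas $A_i$ tend to zero as $t\to0$;

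(b) $\int_0^{t_0}\kappa\,dt=+\infty$;

(c) $\bar\rho\to\infty$ as $t\to0$ for every nonzero free Maxwell field;

(d) whenever charge and current vanish at early times, $F_{\rm ret}$ is the only regular solution.

\noindent In vacuum these properties fail exactly for the flat Kasner solution and the Taub--NUT family.}
\medskip

Indeed, (a) implies (b) by Steps 1 and 2, and (b) implies (c) by (\ref{hom}). Next, (c) implies (d) because any solution $F$ coincides at early times with the free field $F-F_{\rm ret}$. Finally, (d) implies (a) by Steps 1 and 3. The last sentence of the theorem is Step 4.

Every maximal class A vacuum solution other than a quotient of Minkowski space can be put in the form (\ref{bianchi}) and time-oriented so that (\ref{hyp}) holds near one end \cite{R1,R2}. Theorem 2 therefore covers {\em every} vacuum Mixmaster universe. It requires no genericity and no information about particle horizons.

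\section{The Gowdy Universe: Retardation Among the Spikes}\label{sec:gowdy}

Our last family is inhomogeneous. The vacuum Gowdy metrics on $T^3$ are
\beq\label{gowdy}
ds^2=N^2(-dt^2+dx^2)+t\big[e^P(dy+Q\,dz)^2+e^{-P}dz^2\big],\qquad t>0,
\enq
where $N,P,Q$ depend on $t$ and $x$. Define $v,w\ge0$ and $\zeta$ by
$$
v^2=t^2(P_t^2+e^{2P}Q_t^2),\qquad w^2=t^2(P_x^2+e^{2P}Q_x^2),\qquad \zeta=t^2(P_tP_x+e^{2P}Q_tQ_x),
$$
so that $|\zeta|\le vw$. The Einstein constraints are
\beq\label{gconstraints}
4t\,\partial_t\ln N=v^2+w^2-1,\qquad 2t\,\partial_x\ln N=\zeta .
\enq
We need one published result, due to Ringstr\"om \cite{R3}. For every smooth solution and every $x_0$ there is a number $v_\infty(x_0)\ge0$, the asymptotic velocity, such that
\beq\label{velocity}
\lim_{t\to0}\ \sup_{|x-x_0|\le t}\Big(|v(t,x)-v_\infty(x_0)|+w(t,x)\Big)=0 .
\enq
The function $v_\infty$ can be discontinuous at the so-called spikes, so the convergence need not be uniform in $x_0$. Here it pays to estimate the energy curve by curve.

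The eigenvalues of $NK$ are $\partial_t\ln N$ and $(1\pm v)/(2t)$. By (\ref{gconstraints}), the eigenvalues of $tN\A$ are $1$ in the $x$-direction and
$$
c_\pm=\tfrac14\big[(v\pm1)^2+w^2\big]
$$
in the two transverse directions. Choose $b=2\,\partial_x\ln N\,dx$. In an oriented orthonormal eigenframe, $tN$ times the numerator of (\ref{kappab}) equals
$$
E_1^2+B_1^2+c_+(E_2^2+B_2^2)+c_-(E_3^2+B_3^2)+\zeta(E_2B_3-E_3B_2).
$$
The transverse part splits into two $2\times2$ blocks. Each has the least eigenvalue
$$
\tfrac14(v^2+w^2+1)-\tfrac12\sqrt{v^2+\zeta^2}\ \ge\ \tfrac14\Big(v-\sqrt{1+w^2}\Big)^2 ,
$$
where we used $|\zeta|\le vw$. Thus Einstein's equations give $\kappa_b$ a sign, however large the inhomogeneity:
\beq\label{gsign}
tN\kappa_b\ge\min\Big\{1,\ \tfrac14\big(v-\sqrt{1+w^2}\big)^2\Big\}\ge0 .
\enq

Since $\sqrt h=Nt$ and $N\theta=\partial_t\ln(Nt)$, the remaining part of the gain is an exact differential:
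$$
\Gamma[\gamma]=\int_\gamma d\ln(Nt)-2\int_\gamma N\kappa_b\,dt .
$$
A timelike curve starting at $(s,x_0)$ satisfies $|x-x_0|\le t$ at every later time $t$. Let $\nu(t,x_0)\ge0$ be the minimum of the middle expression in (\ref{gsign}) over that interval. Then
\beq\label{gW}
\W_\Sigma(s)\le t_0\max_{\Sigma_{t_0}}N\ \int_{T^3}\exp\left(-2\int_s^{t_0}\nu(t,x_0)\frac{dt}{t}\right)dx_0\,dy\,dz .
\enq
The integrand never exceeds $1$. By (\ref{velocity}),
$$
\lim_{t\to0}\nu(t,x_0)=\min\big\{1,\tfrac14(v_\infty(x_0)-1)^2\big\},
$$
so the integrand tends to zero wherever $v_\infty(x_0)\ne1$. Dominated convergence and (\ref{main}) now give our third result.

\medskip\noindent{\bf Theorem 3.} {\em In every smooth vacuum $T^3$ Gowdy universe with $v_\infty\ne1$ almost everywhere, $\W_\Sigma(s)\to0$ as $s\to0$. Hence Theorem 1 applies, and $\sup_{\Sigma_s}\rho\to\infty$ for every nonzero free Maxwell field.}
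\medskip

The hypothesis holds on an open and dense set of Gowdy data, for which $0<v_\infty<1$ away from finitely many spikes \cite{R4}. It cannot simply be omitted: the flat Kasner solution is a Gowdy universe with $v_\infty\equiv1$.

\section{Discussion}\label{sec:discussion}

Let us return to the question left open in \cite{YYY}: what happens when the expansion stops? Take a closed universe that satisfies our criterion at the bang and its time reverse at the crunch. A recollapsing Friedmann model is one example. Any vacuum Bianchi IX solution outside the Taub--NUT family is another, since all of them recollapse \cite{LW}. Let charge and current have compact support, possibly in the contracting phase.

By Theorem 1, the only solution regular at the bang is $F_{\rm ret}$, and this determines the field at {\em all} times. Nothing happens to the arrow when $H$ changes sign. The only solution regular at the crunch is $F_{\rm adv}$. A solution regular at both ends therefore exists if and only if $F_{\rm ret}=F_{\rm adv}$, that is, if the current leaves no field behind. Many currents fail this test: multiply the potential of a nonzero free field by a smooth step in time, and read off the current. Thus regularity at both ends, in the spirit of Gold's symmetric universe, restricts the sources and does not make a given source reverse its arrow. For related physical arguments see \cite{Craig}.

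Nor is $H>0$ at the time of emission sufficient. In the closed de Sitter model every free field has $\bar\rho\propto a^{-4}$ with $a$ bounded below, so the boundedness of $\bar\rho$ selects nothing. The flat slicing behaves differently because its observers become infinitely boosted near the past horizon. Regularity always refers to the chosen cosmological observers.

The method is not confined to light. For a Dirac field the density $\Psi^\dagger\Psi$ is carried by a conserved causal current, so (\ref{main}) holds with $\phi=0$. On compact slices it is then enough that the {\em volume} shrink to zero. For a Yang--Mills field with compact gauge group, (\ref{poynting}) holds after summing over colours. Under (\ref{criterion}), a regular source-free Yang--Mills field must therefore have zero field strength.

Finally, we should say what has not been proved. Regularity is a boundary condition, and we have not derived it. We have shown when it implies the much more specific condition of no incoming radiation. If charges are present from the very beginning, a regular solution may fail to exist, because their Coulomb fields can blow up; a related obstruction to purely retarded fields is discussed in \cite{BK}. Our criterion is shown to be necessary for the universes of Theorem 2, but in general it is only sufficient. In particular, we have not classified the Gowdy universes in which $v_\infty=1$ on a set of positive measure. Nothing here derives the thermodynamic arrow.

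Within these limits, the link between expansion and retardation holds well beyond the Friedmann models. In the Bianchi universes we have studied, it holds precisely when every comoving area starts from zero.

\end{document}
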